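\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\htt}{ht}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Wronskian Appell Polynomials and Gauss's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the integrality theorem of Bonneux, Hamaker,
Stembridge and Stevens for Wronskians of Appell polynomials, which includes the
integrality of Wronskian Hermite polynomials. One matrix product exhibits each
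normalized Wronskian as a factor of a monic integer polynomial, and Gauss's
lemma finishes the argument. The proof uses no symmetric functions and no
representation theory. The fact about Schur functions that was quoted in the
original proof comes out as a corollary.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider an \textbf{Appell sequence} $(A_n)_{n=0}^\infty$, meaning that the
$A_n$ are polynomials in $x$ with $A_0=1$ and $A_n'=nA_{n-1}$ for $n\ge1$. To a
vector $\bn=(n_1,\dots,n_r)$ of distinct non-negative integers we attach the
normalized Wronskian
\begin{equation}\label{eq:normalized}
A[\bn]:=\frac{\Wr[A_{n_1},\dots,A_{n_r}]}{\Delta(\bn)},
\qquad \Delta(\bn):=\prod_{1\le i<j\le r}(n_j-n_i).
\end{equation}
The \textbf{Wronskian Appell polynomial} of a partition
$\lambda=(\lambda_1\ge\dots\ge\lambda_r>0)$ is
\begin{equation}\label{eq:WAP}
A_\lambda:=A[\bn_\lambda],\qquad
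\bn_\lambda:=(\lambda_r,\ \lambda_{r-1}+1,\ \dots,\ \lambda_1+r-1),
\end{equation}
with $A_\emptyset=1$. For the role of these polynomials in the theory of
Painlev\'e equations and of exceptional orthogonal polynomials, see \cite{BHSS}.

Because of the denominator in \eqref{eq:normalized}, it is not clear when
$A_\lambda$ has integer coefficients. Bonneux and Stevens conjectured that it
always does in the Hermite case \cite[Conjecture~3.7]{BS}. Bonneux, Hamaker,
Stembridge and Stevens proved this for every Appell sequence whose cumulants
satisfy $c_k/(k-1)!\in\Z$ for all $k$ \cite[Theorem~5.8]{BHSS}. It is one of the
two main results of their paper for which they had no argument avoiding
symmetric functions.

Their proof identifies $A_\lambda$ with a specialization of
$H(\lambda)s_\lambda$, a Schur function multiplied by its hook product. It then
quotes from \cite[I.7, Ex.~17(a)]{Macdonald} that $H(\lambda)s_\lambda$ is an
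integer polynomial in the power sums, and the difficulty lies in that statement.
The standard justification uses the Frobenius character formula to recognize the
coefficients as values of central characters of the symmetric group, and then
the theorem that such values are algebraic integers. One can instead use Young's
formula for $H(\lambda)s_\lambda$, which comes from the theory of Young
symmetrizers; see \cite{Hanlon}, and \cite{BDD} for its extension to Jack
polynomials. Later work on the Hermite case gives explicit formulas for the
coefficients in terms of characters and hook lengths \cite{BDS}.

In this paper, we prove the theorem using only polynomials in one variable. We
multiply $A_\lambda$ by the normalized Wronskian of the degrees that
$\bn_\lambda$ skips, and show that the product is a determinant that is visibly
monic and integral. Apart from basic properties of determinants, the only result
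we quote is Gauss's lemma.

The ingredients are classical. The differential equation for Appell polynomials
goes back to Sheffer \cite{Sheffer}; see also \cite{HR}. Factoring a Wronskian
by means of an operator that kills some of its arguments is familiar from the
theory of Darboux--Crum transformations \cite{Crum}. There the operator has
minimal order, and a Wronskian occurs in its denominators; we use one of higher
order that has no denominators. Our last step rests on the same principle as the
character-theoretic proof, namely that a rational algebraic integer is an
integer. We have not found the resulting argument in the literature.

Section~\ref{sec:overview} lists the results, and Section~\ref{sec:prelim}
proves the two standard facts that we need. The factorization is established in
Section~\ref{sec:factorization}, and the proof of the integrality theorem ends
in Section~\ref{sec:integer}. The rest of Section~\ref{sec:consequences} and
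Section~\ref{sec:recurrence} contain by-products, and Section~\ref{sec:examples}
contains examples.

\section{Overview of the main results}
\label{sec:overview}

Throughout, $A_\lambda$ is the polynomial defined in \eqref{eq:WAP}.

\begin{itemize}
\item In Section~\ref{sec:factorization}, we read off a matrix $Q_\lambda$ from
the differential equation of the Appell sequence and show that $A_\lambda$
divides $\det Q_\lambda$ (Theorem~\ref{thm:factorization}).
\item Gauss's lemma then gives the integrality theorem
\cite[Theorem~5.8]{BHSS} in full, and in fact over any unique factorization
domain of characteristic zero (Theorem~\ref{thm:integer}).
\item As a special case we obtain the integrality of $H(\lambda)s_\lambda$ in
the power sums, without characters (Corollary~\ref{cor:schur}).
\item The same differential equation yields the generating recurrence
\cite[Theorem~6.3]{BHSS} in a few lines (Theorem~\ref{thm:recurrence}). We do
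not revisit the remaining identities of \cite{BHSS}.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

Our polynomials have coefficients in a field $K$ of characteristic zero. The
setting of \cite{BHSS} is $K=\mathbb{R}$. We write $D=d/dx$.

\subsection{Appell sequences}

Let $G(x,t)=\sum_{n\ge0}A_n(x)t^n/n!$. The Appell property says that $DG=tG$,
so $G(x,t)=e^{xt}G(0,t)$. The \textbf{cumulants} $c_k$ are defined by
$\log G(0,t)=\sum_{k\ge1}c_kt^k/k!$. Thus
\begin{equation}\label{eq:generating}
G(x,t)=\exp\Biggl(xt+\sum_{k=1}^\infty b_k\frac{t^k}{k}\Biggr),
\qquad\text{where } b_k:=\frac{c_k}{(k-1)!}.
\end{equation}

\begin{proposition}[Sheffer \cite{Sheffer}]\label{prop:ode}
For all $n\ge0$, we have $\bigl(xD+\sum_{k\ge1}b_kD^k\bigr)A_n=nA_n$.
\end{proposition}

\begin{proof}
By \eqref{eq:generating},
$t\,\partial G/\partial t=\bigl(xt+\sum b_kt^k\bigr)G=\bigl(xD+\sum b_kD^k\bigr)G$.
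Compare the coefficients of $t^n$.
\end{proof}

\subsection{Normalized Wronskians}

The following is well known; see for instance \cite[Lemma~2.1]{BS}.

\begin{proposition}\label{prop:monic}
The polynomial $A[\bn]$ is monic.
\end{proposition}

\begin{proof}
Each $A_n$ is monic of degree $n$. Hence $\det[D^jA_{n_i}]$, where $1\le i\le r$
and $0\le j<r$, has degree at most $\sum n_i-\binom r2$, and its coefficient in
that degree is $\det[n_i(n_i-1)\cdots(n_i-j+1)]$. Column operations reduce this
to $\det[n_i^j]=\Delta(\bn)$.
\end{proof}

\section{Wronskian Appell polynomials and complementary degrees}
\label{sec:factorization}

Fix a partition $\lambda\neq\emptyset$, write $\bn_\lambda=(n_1,\dots,n_r)$, and
put $N=n_r\ge r$. The \textbf{complementary degrees} $\bmm=(m_1,\dots,m_s)$ are
the elements of $\{0,1,\dots,N\}$ that do not occur in $\bn_\lambda$, so that
$r+s=N+1$. Define the operators
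\[
L:=xD+b_1D+\dots+b_ND^N,\qquad P:=(L-n_1)(L-n_2)\cdots(L-n_r).
\]
Proposition~\ref{prop:ode} shows that
\begin{equation}\label{eq:eigen}
PA_n=(n-n_1)(n-n_2)\cdots(n-n_r)\,A_n\qquad(0\le n\le N).
\end{equation}
Define polynomials $q_{ij}$ and an $s\times s$ matrix $Q_\lambda$ by
\begin{equation}\label{eq:defQ}
D^{i-r}P=\sum_{j\ge0}q_{ij}(x)D^j\quad(r\le i\le N),
\qquad Q_\lambda:=[q_{ij}]_{r\le i,j\le N}.
\end{equation}

\begin{proposition}\label{prop:Q}
The polynomial $\det Q_\lambda$ is monic, with coefficients in
$\Z[b_1,\dots,b_N]$.
\end{proposition}

\begin{proof}
Expand $D^{i-r}P$ into words in $x$ and $D$. One word is $D^{i-r}(xD)^r$, with
coefficient~$1$, and all the others contain $x$ fewer than $r$ times. Move each
$x$ to the left using $Dx=xD+1$. This introduces no denominators, and each
additional word has one $x$ fewer than the word it came from. So $q_{ij}$ has
coefficients in $\Z[b_1,\dots,b_N]$, is monic of degree $r$ if $j=i$, and has
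degree less than $r$ otherwise. The leading term of $\det Q_\lambda$ is
therefore $x^{rs}$.
\end{proof}

\begin{theorem}\label{thm:factorization}
For every Appell sequence, $\det Q_\lambda=A_\lambda\cdot A[\bmm]$.
\end{theorem}

\begin{proof}
Let $W$ be the square matrix whose columns are $(A_n,DA_n,\dots,D^NA_n)^T$ for
$n=n_1,\dots,n_r,m_1,\dots,m_s$, in that order. Sorting the columns by $n$ makes
$W$ triangular with diagonal $0!,1!,\dots,N!$, so $\det W$ is a nonzero
constant. Set
\[
T=\begin{pmatrix}I_r&0\\ B&Q_\lambda\end{pmatrix},
\qquad B=[q_{ij}]_{r\le i\le N,\ 0\le j<r}.
\]
By \eqref{eq:defQ}, and since $D^jA_n=0$ for $j>N$, the column of $TW$ indexed
by $n$ is
\[
(A_n,\ DA_n,\ \dots,\ D^{r-1}A_n,\ \ PA_n,\ DPA_n,\ \dots,\ D^{s-1}PA_n)^T.
\]
By \eqref{eq:eigen}, $P$ kills $A_{n_1},\dots,A_{n_r}$. Thus $TW$ is block
triangular, and
\[
\det Q_\lambda\cdot\det W
=\Wr[A_{n_1},\dots,A_{n_r}]\cdot\Wr[PA_{m_1},\dots,PA_{m_s}].
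\]
Again by \eqref{eq:eigen}, each $PA_{m_i}$ is a constant multiple of $A_{m_i}$.
Hence $\det Q_\lambda$ is a constant multiple of $A_\lambda\cdot A[\bmm]$. Both
are monic by Propositions~\ref{prop:monic} and~\ref{prop:Q}, so they are equal.
\end{proof}

\section{Some consequences}
\label{sec:consequences}

\subsection{Integer coefficients}
\label{sec:integer}

We use \textbf{Gauss's lemma} in the following form. Let $R$ be a unique
factorization domain with fraction field $F$. If the product of two monic
polynomials in $F[x]$ lies in $R[x]$, then both of them lie in $R[x]$.

\begin{theorem}\label{thm:integer}
Suppose that the cumulants of an Appell sequence satisfy $c_k/(k-1)!\in\Z$ for
all $k\ge1$. Then $A_\lambda\in\Z[x]$ for every partition $\lambda$. The same
holds with $\Z$ replaced by any unique factorization domain $R\subseteq K$.
\end{theorem}

\begin{proof}
We may assume that $\lambda\ne\emptyset$. The hypothesis is that all $b_k$ lie
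in $R$. By \eqref{eq:generating}, every $A_n$ then has coefficients in the
fraction field of $R$, and hence so do the monic polynomials $A_\lambda$ and
$A[\bmm]$. Their product lies in $R[x]$ by Theorem~\ref{thm:factorization} and
Proposition~\ref{prop:Q}. Apply Gauss's lemma.
\end{proof}

\subsection{Augmented Schur functions}

We can now run the argument of \cite{BHSS} backwards. Treat the power sums
$p_1,p_2,\dots$ as indeterminates. For $\bn_\lambda=(n_1,\dots,n_r)$, the
complete symmetric functions, the Schur function and the hook product are given
by
\[
\sum_{n\in\Z}h_nt^n=\exp\Biggl(\sum_{k\ge1}p_k\frac{t^k}{k}\Biggr),\qquad
s_\lambda=\det[h_{\lambda_i-i+j}]_{1\le i,j\le r},\qquad
H(\lambda)=\frac{n_1!\cdots n_r!}{\Delta(\bn_\lambda)};
\]
see \cite[I.1--I.3]{Macdonald}.

\begin{corollary}\label{cor:schur}
For every partition $\lambda$, we have $H(\lambda)s_\lambda\in\Z[p_1,p_2,\dots]$.
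\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:integer} with $R=\Z[p_1,p_2,\dots]$ to the Appell
sequence defined by \eqref{eq:generating} with $b_k=p_k$. Here
$(D^jA_n)(0)=n!\,h_{n-j}$, so $R$ contains
$A_\lambda(0)=H(\lambda)\det[h_{n_i-j+1}]_{1\le i,j\le r}$. As in
\cite[Theorem~4.1]{BHSS}, this determinant becomes $s_\lambda$ when its rows and
columns are listed in the opposite order.
\end{proof}

\section{Rim hooks and the generating recurrence}
\label{sec:recurrence}

In \cite{BHSS}, the generating recurrence is derived from the
Murnaghan--Nakayama rule and the inner product on symmetric functions. It also
follows from Proposition~\ref{prop:ode}. A direct proof by Bonneux and Stevens
is mentioned in \cite{BHSS} but not given there, so the argument below may
overlap with theirs.

Let $F_\lambda=|\lambda|!/H(\lambda)$, the number of standard Young tableaux of
shape $\lambda$. A \textbf{rim hook} is a connected skew diagram with no
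$2\times2$ block, and its \textbf{height} $\htt$ is its number of rows minus
one. Let $\mathcal{R}^-_k(\lambda)$ be the set of $\nu$ for which $\lambda/\nu$
is a rim hook with $k$ cells. We use the standard description of this set
\cite[I.1, Ex.~8 and I.3, Ex.~11]{Macdonald}. Its elements correspond
bijectively to the ways of lowering one entry of $\bn_\lambda$ by $k$ so that
the entries remain distinct and non-negative. Sorting the result moves that
entry past $\htt(\lambda/\nu)$ others and gives $\bn_\nu$, with $\nu$ padded by
zeros to length $r$.

\begin{theorem}\label{thm:recurrence}
For every Appell sequence and every partition $\lambda$ of size $d\ge1$,
\[
F_\lambda A_\lambda=x\sum_{\mu\in\mathcal{R}^-_1(\lambda)}F_\mu A_\mu
+\sum_{k=1}^dc_k\binom{d-1}{k-1}
\sum_{\nu\in\mathcal{R}^-_k(\lambda)}(-1)^{\htt(\lambda/\nu)}F_\nu A_\nu .
\]
\end{theorem}

\begin{proof}
Put $a_n=A_n/n!$, with $a_n=0$ for $n<0$. Proposition~\ref{prop:ode} becomes
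\begin{equation}\label{eq:a}
na_n=xa_{n-1}+\sum_{k\ge1}b_ka_{n-k}\qquad(n\in\Z).
\end{equation}
For $\bn\in\Z^r$, let $w(\bn)=\det[a_{n_i-j+1}]_{1\le i,j\le r}$. Since
$Da_n=a_{n-1}$, we have $w(\bn_\nu)=F_\nu A_\nu/|\nu|!$. Padding $\nu$ by a zero
does not change this value, as one sees by expanding along the new first row
$(1,0,\dots,0)$.

In each term of $w(\bn_\lambda)$, the subscripts add up to $d$. Applying
\eqref{eq:a} to each factor in turn and adding, we obtain
\[
d\,w(\bn_\lambda)=\sum_{i=1}^r\Bigl(x\,w(\bn_\lambda-\be_i)
+\sum_{k\ge1}b_k\,w(\bn_\lambda-k\be_i)\Bigr),
\]
where $\be_i$ is the $i$th unit vector. The function $w$ is alternating and
vanishes on vectors with a negative entry, so
$\sum_iw(\bn_\lambda-k\be_i)
=\sum_{\nu\in\mathcal{R}^-_k(\lambda)}(-1)^{\htt(\lambda/\nu)}w(\bn_\nu)$.
Now multiply by $(d-1)!$.
\end{proof}

\section{Results for specific Appell sequences}
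\label{sec:examples}

\subsection{Wronskians of Hermite polynomials}

The Hermite polynomials $\He_n$ have $G=\exp(xt-t^2/2)$, so $b_2=-1$ and the
other $b_k$ vanish. Theorem~\ref{thm:integer} gives the statement conjectured in
\cite{BS} and first proved in \cite{BHSS}.

\begin{corollary}
Every Wronskian Hermite polynomial $\He_\lambda$ has integer coefficients.
\end{corollary}

To illustrate the proof, take $\lambda=(3,1)$. Then $\bn_\lambda=(1,4)$,
$\bmm=(0,2,3)$ and $L=xD-D^2$. With $P=(L-1)(L-4)$ we find
\begin{align*}
P&=D^4-2xD^3+(x^2+3)D^2-4xD+4,\\
DP&=D^5-2xD^4+(x^2+1)D^3-2xD^2,\\
D^2P&=D^6-2xD^5+(x^2-1)D^4-2D^2.
\end{align*}
The coefficients of $D^2$, $D^3$ and $D^4$ form the matrix $Q_\lambda$, and
\[
\det\begin{pmatrix}x^2+3&-2x&1\\-2x&x^2+1&-2x\\-2&0&x^2-1\end{pmatrix}
=(x^4-2x^2-1)(x^2+1).
\]
The two factors are $\He_{(3,1)}=\frac13\Wr[\He_1,\He_4]$ and
$\frac16\Wr[\He_0,\He_2,\He_3]$.

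\subsection{Yablonskii--Vorobiev polynomials and Wronskians of Laguerre polynomials}

The Yablonskii--Vorobiev polynomials are Wronskians of the sequence with
$G=\exp(xt-4t^3/3)$. Its only nonzero parameter is $b_3=-4$, so all of its
Wronskian Appell polynomials lie in $\Z[x]$.

The modified Laguerre polynomials $l^{(\alpha)}_n$ have $G=e^{xt}(1+t)^\alpha$,
so $b_k=(-1)^{k-1}\alpha$. Regarding $\alpha$ as an indeterminate and taking
$R=\Z[\alpha]$ in Theorem~\ref{thm:integer}, we conclude that
$l^{(\alpha)}_\lambda\in\Z[\alpha,x]$ for every $\lambda$.

\end{document}
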